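\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Decaying Sturmian potentials]{Critical exponents for Schr\"odinger operators with decaying Sturmian potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the half-line Schr\"odinger operator whose potential is $n^{-\alpha}$ times a two-valued Sturmian sequence of bounded type, the critical value of $\alpha$ is found. It equals $1/3$ if the sequence has non-zero mean, and $1/4$ otherwise. Above the critical value the absolutely continuous spectrum is $[-2,2]$; at and below it the spectrum is pure point for almost every boundary condition. The first assertion comes from a general criterion in terms of the growth of twisted sums, which also applies to substitution sequences.
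\end{abstract}

\maketitle

\section{Introduction}

This paper concerns discrete Schr\"odinger operators with potentials $V_n=n^{-\alpha}a_n$, where $a$ is a bounded sequence. The question is how slow the decay may be before the absolutely continuous spectrum disappears. The critical value of $\alpha$ is $0$ for periodic $a$ and $1/2$ for random $a$. The almost periodic case is singled out as unresolved by Lukic \cite{Lu}, whose sufficient condition requires summable Fourier coefficients. It does not apply to the basic models of quasicrystals, such as the Fibonacci sequence, which are almost periodic only in the mean.

We answer the question for Sturmian sequences of bounded type. Our main result, Theorem~\ref{th-sturm} below, identifies the critical exponent as $1/3$ or $1/4$, according to whether the mean of $a$ is non-zero or zero. It also decides the critical case, and finds the stretching exponent of the eigenfunctions in the localized phase. In particular, the Fibonacci potential with values $0$ and $1$, multiplied by $n^{-1/3}$, has dense pure point spectrum for almost every boundary condition.

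The absolutely continuous half of this result is general. If the twisted sums of $a$ grow with exponent $\chi$ at almost every frequency, then the absolutely continuous spectrum survives for $\alpha>1/(3-2\chi)$, see Theorem~\ref{th-ac}. For a substitution sequence, $\chi$ is bounded by the normalized Lyapunov exponent of the spectral cocycle.

\section{Background}

\subsection{Half-line operators}\label{sec-op}
Let $a=(a_n)_{n\ge1}$ be a bounded real sequence and $V_n=n^{-\alpha}a_n$. For $\lambda\in\R$ consider the operator on $\ell^2(\N)$ given by
$$
(H_\lambda u)_n=u_{n+1}+u_{n-1}+(V_n+\lambda\delta_{n,1})u_n,\qquad u_0=0.
$$
The parameter $\lambda$ is the boundary condition. The essential spectrum is $[-2,2]$. By a {\em solution} at energy $E$ we mean a sequence with $u_{n+1}+u_{n-1}+V_nu_n=Eu_n$ for $n\ge2$, and we write $U_n=|u_n|+|u_{n+1}|$.

Let $\nu_\lambda$ be the spectral measure of the cyclic vector $\delta_1$. We use three standard facts, see \cite{Si1} and \cite[Chapters 11, 12]{Si2}.

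\smallskip
{\bf (F1)} On the set of energies at which all solutions are bounded, $\nu_\lambda$ is equivalent to Lebesgue measure.

{\bf (F2)} For every Borel set $S$, the integral $\int\nu_\lambda(S)\,d\lambda$ equals the Lebesgue measure of $S$. The absolutely continuous parts of the measures $\nu_\lambda$ are mutually equivalent.

{\bf (F3)} For $\nu_\lambda$-a.e.\ $E$, the solution satisfying the boundary condition is $O(n)$.
\smallskip

For $\alpha>1/2$ the absolutely continuous spectrum is $[-2,2]$ whatever $a$ is \cite{CK,R2,DK}. We therefore assume throughout that $0<\alpha\le1/2$.

\subsection{Sturmian sequences}
We refer to \cite[Chapter 2]{Lo} for this material. Let $\beta=[0;\ell_1,\ell_2,\ldots]\in(0,1)$ be irrational, with convergents $p_j/q_j$, and let $\theta\in\R$. Given real numbers $f(0)\ne f(1)$, put
\begin{equation}\label{sturm}
a_n=f(s_n),\qquad s_n=\lfloor(n+1)\beta+\theta\rfloor-\lfloor n\beta+\theta\rfloor .
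\end{equation}
The mean of this sequence is $\mu=(1-\beta)f(0)+\beta f(1)$. We always assume that $\beta$ has {\em bounded type}, that is, $\sup_j\ell_j<\infty$. Then $q_{j+1}\asymp q_j$, and for $t\in(0,1)$ the set $\{m\beta:1\le m\le C_\beta/t\}$ meets every arc of length $t$ in $\R/\Z$.

The {\em standard words} are $w_0=0$, $w_1=0^{\ell_1-1}1$, $w_{j+1}=w_j^{\ell_{j+1}}w_{j-1}$. The word $w_j$ occurs in $s$, has length $q_j$, and contains $p_j$ ones. After removing at most $q_j$ letters from each end, any long subword of $s$ is a concatenation of copies of $w_j$ and $w_{j-1}$. The words $w_jw_{j-1}$ and $w_{j-1}w_j$ differ only in the order of their last two letters, which are $0$ and $1$.

Suppose that $t_{l+1}=\ell_{l+1}t_l+t_{l-1}$ for $l\ge i$, and let $T=\max(|t_i|,|t_{i-1}|)$. Expanding $(t_l)$ in the two solutions $(q_l)$ and $(q_l\beta-p_l)$, whose Wronskian is $\pm1$, we obtain
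\begin{equation}\label{linalg}
|t_l-xq_l|\le 2Tq_i/q_{l+1}\quad(l\ge i),\qquad |x|\le 2T/q_i,
\end{equation}
where $x$ depends linearly on $(t_i,t_{i-1})$.

\subsection{Transfer matrices}
Write $E=2\cos k$ and $z=e^{ik}$, and introduce coordinates $(x,y)$ by
\begin{equation}\label{coord}
u_n=x+y,\qquad u_{n-1}=z^{-1}x+zy .
\end{equation}
In these coordinates the map $(u_n,u_{n-1})\mapsto(u_{n+1},u_n)$ has the matrix
$$
D\left(\Id+iv_n\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\right),\qquad D=\diag(z,z^{-1}),\quad v_n=\frac{V_n}{2\sin k}.
$$
For an interval $I\subset\N$ let $M_I=M_I(k)$ be the ordered product of these matrices over $n\in I$, and let $b_I$ be its upper right entry. For $k\in(0,\pi)$ and a real potential, $M_I\in SU(1,1)$. Its diagonal entries then have modulus $(1+|b_I|^2)^{1/2}$, and $\log\|M_I^{\pm1}\|=\operatorname{arsinh}|b_I|$. Real solutions correspond to $y=\bar x$.

\section{Statement of main results}

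\subsection{The twisted exponent}
\begin{defi}
The {\em twisted exponent} $\chi(a)$ of a bounded sequence $a$ is the infimum of all $\chi\ge0$ such that
$$
\sup_I\ |I|^{-\chi}\Bigl|\sum_{n\in I}a_ne^{2ikn}\Bigr|<\infty\quad\mbox{for Lebesgue-a.e.\ }k,
$$
the supremum being taken over finite intervals $I\subset\N$.
\end{defi}

\begin{lemma}\label{lem-rot}
If $\beta$ has bounded type and $h$ is a function of bounded variation on $\R/\Z$, then the sequence $h(n\beta+\theta)$ has twisted exponent zero.
\end{lemma}

We consider two hypotheses on $a$, each with its own exponent $p$.

\smallskip
{\bf (H1)} $\chi(a)\le1/2$. In this case $p:=3-2\chi(a)$.

{\bf (H2)} $a_n=A_{n+1}-A_n$ for a bounded real sequence $A$, and $\chi(a)=\chi(A^2)=0$. In this case $p:=4$.
\smallskip

By Lemma~\ref{lem-rot}, the sequence \eqref{sturm} satisfies (H1) with $p=3$. If $\mu=0$, it also satisfies (H2), with $A_n=(f(0)-f(1))\{n\beta+\theta\}$.

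\subsection{Statement of results}

\begin{theorem}\label{th-ac}
Suppose that $a$ satisfies {\rm(H1)} or {\rm(H2)}.

{\rm(i)} If $\alpha>1/p$, then for a.e.\ $E\in(-2,2)$ all solutions are bounded. Hence $[-2,2]$ is an essential support of the absolutely continuous spectrum of $H_\lambda$, for every $\lambda$.

{\rm(ii)} If $\alpha\le1/p$, then $\log\|M_{[1,n]}\|=O(n^{1-p\alpha+\delta})$ for a.e.\ $E\in(-2,2)$ and every $\delta>0$.
\end{theorem}

For Sturmian sequences both parts are sharp.

\begin{theorem}\label{th-sturm}
Let $a$ be given by \eqref{sturm}, with $\beta$ of bounded type and $\theta$ arbitrary. Put $p=3$ if $\mu\ne0$, and $p=4$ if $\mu=0$.

{\rm(i)} If $\alpha>1/p$, then the absolutely continuous spectrum of $H_\lambda$ is $[-2,2]$ for every $\lambda$.

{\rm(ii)} If $\alpha\le1/p$, then no $H_\lambda$ has absolutely continuous spectrum, and for Lebesgue-a.e.\ $\lambda$ the spectrum of $H_\lambda$ is pure point. For a.e.\ $\lambda$, every eigenfunction with eigenvalue in $(-2,2)$ satisfies, for some $c>0$, every $\delta>0$, and all large $n$,
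\begin{align}
\exp(-n^{1-p\alpha+\delta})\le U_n&\le\exp(-cn^{1-p\alpha}),&&\mbox{if }\alpha<1/p,\label{dec1}\\
U_n&\le\exp\bigl(-c(\log n)^{8/5}\bigr),&&\mbox{if }\alpha=1/p.\label{dec2}
\end{align}
\end{theorem}

\subsection{Substitution sequences}
Let $\zeta$ be a primitive aperiodic substitution with Perron--Frobenius eigenvalue $\theta_1$. Consider the matrices
$$
\mathcal M_n(\omega)_{b,c}=\sum_{j:\ \zeta^n(b)_j=c}e^{-2\pi i\omega(j-1)},
$$
indexed by pairs of letters, and let $\chi^+(\omega)=\limsup_n n^{-1}\log\|\mathcal M_n(\omega)\|$. This is the upper Lyapunov exponent of the spectral cocycle of Bufetov and Solomyak \cite{BS}, restricted to the diagonal of the torus. Put
$$
\chi_\zeta=\operatorname*{ess\,sup}_{\omega}\ \max\{\chi^+(\omega),0\}/\log\theta_1 .
$$
By \cite[Corollary 4.5(i)]{BS}, one always has $\chi_\zeta\le1/2$.

\begin{corollary}\label{cor-sub}
Let $a_n=f(x_n)$, where $x$ belongs to the subshift of $\zeta$ and $f$ is a real function on the alphabet. If $\alpha>1/(3-2\chi_\zeta)$, then the absolutely continuous spectrum of $H_\lambda$ is $[-2,2]$. For the Thue--Morse sequence this holds for $\alpha>1/3$, and for $\alpha>1/4$ when its values are $\pm1$.
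\end{corollary}

\begin{remark}
We do not prove that Theorem~\ref{th-ac} is sharp for any substitution other than the Sturmian ones. We also do not exclude embedded singular spectrum when $\alpha>1/p$, and we do not treat slopes of unbounded type.
\end{remark}

\subsection{Comparison with earlier work}
For independent random $a_n$ of mean zero the transition occurs at $\alpha=1/2$, where singular continuous spectrum can appear \cite{DSS,KLS}. For periodic $a$ every $\alpha>0$ preserves the absolutely continuous spectrum \cite{GN}. Lukic \cite[Theorem 1.4]{Lu} allows $a_n=\sum_lc_le^{-in\phi_l}$ with $\sum|c_l|^\gamma<\infty$, for some $\gamma<1$ depending on $\alpha$. The Fourier coefficients of \eqref{sturm} have size $|\sin\pi l\beta|/|l|$, so this condition fails. Killip's theorem \cite{Ki} on cubically summable potentials requires the Fourier transform of $V$ to be square integrable on an interval. This fails as well for $\alpha\le1/2$, because the frequencies $l\beta$ are dense. To our knowledge, neither part of Theorem~\ref{th-sturm} was known for any $\alpha\in(0,1/2]$.

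Proposition~\ref{prop-av} below is a local trace inequality in the spirit of \cite{DK,Ki}. The difference is that it is applied on shrinking windows around typical energies, and to blocks instead of single sites.

Deterministic power-decaying potentials with pure point spectrum were constructed by Remling \cite{R1}. Kr\"uger \cite{Kr} proved localization for $n^{-\alpha}\cos(2\pi n^\rho)$ in a range of parameters; see also \cite{FL}. We follow the scheme used there, in which gaps of a frozen operator act as barriers, cf.\ \cite{St}. In our case the barriers come from gaps whose labels grow like a negative power of the coupling. For the Fibonacci Hamiltonian, Damanik and Gorodetski \cite{DG} found the weak coupling asymptotics of each {\em fixed} gap. The lower bound we need comes from the commutator identity behind the Fricke--Vogt invariant, see \cite{BIST}.

\medskip

Section~\ref{sec-est} contains the estimates of transfer matrices that hold for general sequences. Theorems~\ref{th-ac} and \ref{th-sturm} are proved in Section~\ref{sec-proofs}, and Lemma~\ref{lem-rot} and Corollary~\ref{cor-sub} in Section~\ref{sec-other}.

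\section{Estimates of transfer matrices}\label{sec-est}

Put $\kappa=1$ under (H1) and $\kappa=2$ under (H2), and write $\chi=\chi(a)$. Thus $p=2+\kappa(1-2\chi)$. Fix $\delta\in(0,1/100)$ and $C_0>1$. Let $G$ be the set of $k\in[C_0^{-1},\pi-C_0^{-1}]$ such that
\begin{equation}\label{good}
\Bigl|\sum_{n\in I}a_ne^{2ikn}\Bigr|\le C_0|I|^{\chi+\delta/2}\quad\mbox{for all intervals }I.
\end{equation}
Under (H2) we require the same bound for the sequence $A_{n+1}^2-A_n^2$. Almost every $k\in(0,\pi)$ belongs to $G$ for some $C_0$.

Given a small $\eps>0$, we use a length $L$ and an amplitude $\rho$ with
$$
L\asymp\eps^{-\kappa+4\delta},\qquad\rho=\eps^{1-\delta}L^\chi .
$$
Constants may depend on $a,\alpha,\delta,C_0$, and $o(\cdot)$ refers to $\eps\to0$.

\begin{lemma}\label{lem-block}
Let $k_0\in G$, let $k\in\C$ with $|k-k_0|\le4/L$, and let $|I|\le L$. Suppose that the potential on $I$ is $g_na_n$, where the complex numbers $g_n$ satisfy $\max|g_n|+\sum|g_{n+1}-g_n|\le10\eps$. Then $M_I(k)=D^{|I|}Y$, where $Y=\Id+o(1)$ and the off-diagonal entries of $Y$ are $O(\rho)$.
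\end{lemma}

\begin{proof}
Relabel $I$ as $\{0,\ldots,l-1\}$, and put $\tilde g_j=g_j/(2\sin k)$, so that $v_j=\tilde g_ja_j$. Then $Y=Y_l$, where $Y_0=\Id$ and
$$
Y_{j+1}=\left(\Id+iv_j\begin{pmatrix}1&z^{-2j}\\-z^{2j}&-1\end{pmatrix}\right)Y_j .
$$
Define
$$
\Pi_j^\pm=\prod_{n<j}(1\pm iv_n),\qquad
\gamma_j^\pm=\mp iv_jz^{\pm2j}\,\frac{\Pi_j^\pm}{\Pi_{j+1}^\mp},\qquad
\Gamma_j^\pm=\sum_{n<j}\gamma_n^\pm .
$$
We claim that
\begin{equation}\label{claim}
\Pi_j^\pm=1+O(\eps^{4\delta}),\qquad\Gamma_j^\pm=O(\rho).
\end{equation}
By summation by parts, inserting a factor with bounded supremum and bounded total variation multiplies a bound for partial sums by at most a constant. This applies to the factors $\tilde g_j/\eps$ and $e^{\pm2i(k-k_0)j}$.

If $\kappa=1$, then $\sum|v_j|=O(\eps^{4\delta})$. So $\Pi_j^\pm/\Pi_{j+1}^\mp$ is such a factor too, and \eqref{claim} follows from \eqref{good}.

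If $\kappa=2$, then $\sum|v_j|^2=O(\eps^{4\delta})$. Moreover, $\sum_{n<j}v_n-\tilde g_jA_j$ has supremum and total variation $O(\eps)$, again by summation by parts. This gives the first half of \eqref{claim}. It also shows that
$$
\Pi_j^\pm/\Pi_{j+1}^\mp=h_j^\pm\exp\bigl(\pm i\tilde g_j(A_j+A_{j+1})\bigr),
$$
where $h^\pm-1$ has supremum and total variation $O(\eps^{4\delta})$. Hence
\begin{equation}\label{gamma}
\gamma_j^\pm=\mp iz^{\pm2j}h_j^\pm\Bigl(\tilde g_ja_j\pm i\tilde g_j^2(A_{j+1}^2-A_j^2)\Bigr)+O(\eps^3).
\end{equation}
Since $\eps^3L=O(\eps)$, the second half of \eqref{claim} follows from \eqref{good}.

Write the first column of $Y_j$ as $(\Pi_j^+x_j,\Pi_j^-y_j)$. Then $x_0=1$, $y_0=0$, and
$$
x_{j+1}=x_j+\gamma_j^-y_j,\qquad y_{j+1}=y_j+\gamma_j^+x_j .
$$
The total variation of $x$ is at most $C\eps L\max|y|$. Summation by parts gives
$$
|y_j-\Gamma_j^+|\le C\sigma\max|y|,\qquad\mbox{where }\sigma:=\eps L\rho=O(\eps^{3\delta}).
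$$
Therefore $y_j=O(\rho)$, $x_j=1+O(\sigma)$, and
\begin{equation}\label{second}
x_l=1+\sum_{j<l}\gamma_j^-\Gamma_j^++O(\sigma^2).
\end{equation}
The second column is treated in the same way, with the signs exchanged.
\end{proof}

The next proposition shows that, on average over the energy, the contributions of consecutive blocks add quadratically.

\begin{proposition}\label{prop-av}
Let $N$ be large, $\eps=N^{-\alpha}$, and let $L$ be an integer. If $I\subset(N,2N]$ is a union of $J$ consecutive intervals of length $L$, then
$$
\int_G\log\bigl(1+|b_I(k)|^2\bigr)\,dk\le CJ\rho^2 .
$$
\end{proposition}

\begin{proof}
Fix $k_0\in G$ and put $s=L(k-k_0)$. Let $B_1,\ldots,B_J$ be the transfer matrices of the $J$ intervals. Lemma~\ref{lem-block} applies to each of them for $|s|\le4$. In its notation, $\log(Y^{11}/Y^{22})$ is holomorphic and $o(1)$ on this disc, and purely imaginary for real $s$. By Cauchy's estimate its real part is $o(|\Im s|)$ for $|s|\le2$. So on the half-disc $\Omega=\{|s|\le2,\ \Im s\ge0\}$ we have
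\begin{equation}\label{entries}
|B_j^{11}/B_j^{22}|\le e^{-\Im s},\qquad|B_j^{22}|\ge1/2,\qquad|B_j^{12}|+|B_j^{21}|\le C\rho .
\end{equation}

Let $(x_j,y_j)^t=B_j\cdots B_1(0,1)^t$ and $r_j=x_j/y_j$. The corresponding solution starts with $R:=u_{n-1}/u_n=z$, which lies in the upper half-plane. Since $\Im E\le0$ on $\Omega$, the recursion $R\mapsto(E-V_n-R)^{-1}$ keeps $R$ there. By \eqref{coord}, $r_j=(z-R)/(R-z^{-1})$, and $\Im z^{-1}\le-c<0$. It follows that $y_j\ne0$ and $|r_j|\le C$ on $\Omega$. Now \eqref{entries} gives
$$
|r_j|=\left|\frac{B_j^{11}r_{j-1}+B_j^{12}}{B_j^{22}+B_j^{21}r_{j-1}}\right|\le e^{-\Im s}|r_{j-1}|+C\rho,
$$
and since $r_0=0$, we get $|r_j|\le C\rho/\Im s$.

The function
$$
F(s)=\sum_{j=1}^J\log\bigl(1+r_{j-1}B_j^{21}/B_j^{22}\bigr)
$$
is continuous on $\Omega$ and holomorphic inside, and $|F(s)|\le CJ\rho^2/\Im s$. For real $s$,
$$
\Re F(s)=\log|y_J|-\sum_j\log|B_j^{22}|=\tfrac12\log(1+|b_I|^2)+O(J\rho^2).
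$$
On the semicircle $|s|=2$ we have $|4-s^2|=4\Im s$. Cauchy's theorem therefore yields $|\int_{-2}^2F(s)(4-s^2)\,ds|\le CJ\rho^2$. Taking real parts and using $\log(1+|b_I|^2)\ge0$, we obtain
$$
\int_{|k-k_0|\le1/L}\log(1+|b_I|^2)\,dk\le CJ\rho^2/L .
$$
The set $G$ is covered by $O(L)$ such intervals with centres in $G$.
\end{proof}

\section{Proof of the theorems}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{th-ac}}
Let $N$ run over the powers of $2$. Take $\eps=N^{-\alpha}$, and let $L$ also be a power of $2$. Since $\alpha\le1/2$, we have $L\le N$ for large $N$. Put
$$
h_N(k)=\sum_I\log(1+|b_I(k)|^2),
$$
the sum being over dyadic intervals $I\subset(N,2N]$ of length at least $L$. There are $O(\log N)$ possible lengths, so Proposition~\ref{prop-av} gives
$$
\int_Gh_N\,dk\le C\rho^2(N/L)\log N\le CN\eps^{p-6\delta}\log N .
$$
By the Borel--Cantelli lemma, $h_N(k)\le N^{1-p\alpha+4\delta}$ for a.e.\ $k\in G$ and all large $N$.

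An interval $(N,n]$ with $n\le2N$ is a union of $O(\log N)$ of these dyadic intervals and one interval shorter than $L$. We have $\operatorname{arsinh}|b_I|\le C(h_N^{1/2}+h_N)$ for the former, and Lemma~\ref{lem-block} applies to the latter. Hence
$$
\max_{N<n\le2N}\log\|M_{(N,n]}\|\le C(h_N^{1/2}+h_N)\log N+C\rho .
$$
If $p\alpha>1$ and $\delta$ is small, the right-hand side is summable over $N$. Then all solutions are bounded, and (F1) gives (i). If $p\alpha\le1$, summing over $N$ gives (ii). In both cases we let $C_0\to\infty$, and in the second also $\delta\to0$. \qed

\subsection{The shift of the phase}
For the rest of this section $a$ is the Sturmian sequence \eqref{sturm}. We take $\kappa=1$ if $\mu\ne0$ and $\kappa=2$ if $\mu=0$. Thus $\chi=0$, $p=\kappa+2$ and $\rho=\eps^{1-\delta}$. We fix $\delta=1/1000$. For a word $w$, let $M_g(w)$ be the transfer matrix of the ``frozen'' potential $gf(\cdot)$ along $w$, with a constant coupling $g$.

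\begin{lemma}\label{lem-drift}
For a.e.\ $k\in G$ there is a real number $d=d(k)\ne0$ with the following property. For standard words $w$ with $|w|\le L$ and $|w|\asymp L$, uniformly in complex $g$ with $|g|\le6\eps$,
$$
M_g(w)=D^{|w|}\Bigl(\Id+i\,d\,g^\kappa|w|\diag(1,-1)+o(\eps^{4\delta})\Bigr).
$$
\end{lemma}

\begin{proof}
We use the notation of the proof of Lemma~\ref{lem-block}, with $l=|w|$. The off-diagonal entries are $O(\rho)=o(\eps^{4\delta})$.

Let $\kappa=1$. Then $\Pi_l^\pm=1\pm i\tilde g\mu l+o(\eps^{4\delta})$, and $\sigma=O(\eps^{4\delta}\rho)$. The statement holds with $d=\mu/(2\sin k)$.

Let $\kappa=2$. Then $\Pi_l^\pm=1+\frac12\tilde g^2\sum a_j^2+o(\eps^{4\delta})$. By \eqref{gamma} and \eqref{good},
$$
\gamma_j^-=i\tilde ga_jz^{-2j}+O(\eps^{1+4\delta}),\qquad
\Gamma_j^+=-i\tilde g\sum_{n<j}a_nz^{2n}+O(\eps^{1+3\delta}).
$$
Substituting into \eqref{second} produces an error $O(\eps^{6\delta})$. Thus $Y^{11}=1+\tilde g^2F_w(z^{-2})+o(\eps^{4\delta})$, where
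$$
F_w(\xi)=\frac12\sum_ja_j^2+\sum_{n<j}a_na_j\xi^{j-n},
$$
the indices running over the positions of $w$. Likewise, $Y^{22}=1+\tilde g^2F_w(z^2)+o(\eps^{4\delta})$, and $F_w(z^2)=\overline{F_w(z^{-2})}$. It remains to show that $\Phi_j:=F_{w_j}/q_j$, evaluated at $z^{-2}$, converges to a purely imaginary number which is non-zero for a.e.\ $k$.

On the unit circle, $F_{ww'}-F_w-F_{w'}$ is a product of two twisted sums. Hence $t_j=F_{w_j}(z^{-2})$ satisfies $t_{j+1}=\ell_{j+1}t_j+t_{j-1}+O(q_j^\delta)$. The quantities $W_j=t_jq_{j-1}-t_{j-1}q_j$ then satisfy $W_{j+1}=-W_j+O(q_j^{1+\delta})$. So
$$
\frac{t_j}{q_j}-\frac{t_{j-1}}{q_{j-1}}=\frac{W_j}{q_jq_{j-1}}=O(q_j^{\delta-1}),
$$
and the limit exists. It is purely imaginary, by \eqref{good} and the identity $\Re F_w(\xi)=\frac12|\sum a_j\xi^j|^2$ for $|\xi|=1$.

The same identity shows that $\Re\Phi_j\ge0$ in the closed unit disc. So $\Psi_j=\Phi_j/(1+\Phi_j)$ is holomorphic and bounded by $1$ there. Since $\mu=0$, both values of $f$ are non-zero, and $\Psi_j(0)\ge c>0$. By Jensen's inequality, the mean of $\log|\Psi_j|$ over the circle is at least $\log c$. Therefore $\Phi_j$ cannot tend to zero on a subset of the circle of positive measure.
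\end{proof}

\subsection{Barriers}
Lemma~\ref{lem-drift} says that the coupling $g$ shifts the quasimomentum from $k$ to about $k+dg^\kappa$. As $g=n^{-\alpha}$ decreases, the shifted value crosses the resonances $\pi m\beta$. We now show that each crossing creates a barrier.

\begin{proposition}\label{prop-barrier}
Let $\alpha\le1/p$, let $k$ be as in Lemma~\ref{lem-drift}, and let $K_0>0$. There are $c,C,t_0>0$ such that the following holds. Suppose that $0<t<t_0$ and $K_0\le K\le\log(1/t)$, and that an integer $m$ satisfies
\begin{equation}\label{hit}
1\le m\le(Kt)^{-1},\qquad\pi m\beta-k\in\sgn(d)\,[t,2t]+\pi\Z .
\end{equation}
Then there is a site $n\asymp t^{-1/(\kappa\alpha)}$ such that every real solution at energy $2\cos k$ satisfies
$$
U_n\le C\exp\bigl(-cK^2n^{1-p\alpha}\bigr)\max_{n/2\le n'\le2n}U_{n'} .
$$
\end{proposition}

\begin{proof}
Put $\eps=(t/|d|)^{1/\kappa}$ and $Q=(Kt)^{-1}\asymp\eps^{-\kappa}/K$. Let $\eta>0$ be a small constant, fixed before $t_0$. In Steps 1--3, implied constants do not depend on $\eta$ unless indicated. Choose levels $i<i'<j$ with
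$$
L:=q_i\asymp\eps^{-\kappa+4\delta},\qquad q_{i'}\asymp Q\,\eps^{-9/20},\qquad q_j\asymp Q/(\eta\sqrt\eps).
$$
Note that $L=o(Q)$ and $q_j\rho/L=O_\eta(\eps^{1/2-5\delta})$.

\smallskip
{\em Step 1: choice of the coupling.} Let $g\in[\eps/2,3\eps]$ and $w\in\{w_i,w_{i-1}\}$. By Lemmas~\ref{lem-block} and \ref{lem-drift}, the matrix $M_g(w)\in SU(1,1)$ has off-diagonal entries $O(\rho)$ and diagonal entries $e^{\pm i\varphi(w)}+O(\rho^2)$. Here $\varphi(w)$ is continuous in $g$, and
$$
\varphi(w)=(k+dg^\kappa)|w|+o(\eps^{4\delta}).
$$
Extend $\varphi$ additively to the words $w_l$, $l>i$. Applying \eqref{linalg} to $\varphi(w_l)-(k+dg^\kappa)q_l$, we find
$$
\varphi(w_l)=\psi q_l+O(L/q_l),\qquad\psi=k+dg^\kappa+o(\eps^\kappa),
$$
with $\psi$ continuous in $g$. By \eqref{hit} and the intermediate value theorem, we can fix $g\in[\eps/2,3\eps]$ with $\psi\in\pi m\beta+\pi\Z$. Since $|q_l\beta-p_l|\le1/q_l$, the number $\varphi(w_l)$ is then within $O(Q/q_l)$ of $\pi\Z$.

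For $i\le l\le j$, the word $w_l$ consists of $O(q_l/L)$ copies of $w_i$ and $w_{i-1}$. Expanding the product, we see that $M_g(w_l)$ has off-diagonal entries $O(q_l\rho/L)$ and diagonal entries $e^{\pm i\varphi(w_l)}+O((q_l\rho/L)^2)$. So for $i'-1\le l\le j$ we can write $M_g(w_l)=\pm(\Id+X_l)$, where
\begin{equation}\label{X}
X_l^{11}=\overline{X_l^{22}}=O(Q/q_l)+o(\sqrt\eps),\qquad X_l^{12}=\overline{X_l^{21}}=O(q_l\rho/L).
\end{equation}

\smallskip
{\em Step 2: the frozen matrices are hyperbolic.} For $l\in\{i',i'-1\}$, formula \eqref{X} gives $\|X_l\|=O(\eps^{9/20})$ and $X_l^{12}=O(\eps^{11/20-5\delta})=o(\sqrt\eps)$. Each of $w_j,w_{j-1}$ consists of $O_\eta(\eps^{-1/20})$ copies of $w_{i'}$ and $w_{i'-1}$. Hence $X_j$ and $X_{j-1}$ equal the corresponding sums of the matrices $X_{i'},X_{i'-1}$, up to $O_\eta(\eps^{4/5})$. By \eqref{linalg} and \eqref{X}, there is $x\in\C$ such that
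\begin{equation}\label{X2}
X_l=q_l\begin{pmatrix}0&x\\\bar x&0\end{pmatrix}+O(\eta\sqrt\eps),\qquad l\in\{j,j-1\},
\end{equation}
and $|x|q_j=o(1)$.

To bound $x$ from below, note that
$$
\left[\begin{pmatrix}y&-1\\1&0\end{pmatrix},\begin{pmatrix}y'&-1\\1&0\end{pmatrix}\right]=\begin{pmatrix}0&y'-y\\y'-y&0\end{pmatrix}.
$$
The words $w_jw_{j-1}$ and $w_{j-1}w_j$ differ only in the order of the last two letters, and all transfer matrices have determinant one. So the commutator of $M_g(w_j)$ and $M_g(w_{j-1})$ has determinant $-g^2(f(1)-f(0))^2$. Consequently,
$$
g\,|f(1)-f(0)|\le\|[X_j,X_{j-1}]\|\le2\|X_j\|\,\|X_{j-1}\| .
$$
Together with \eqref{X2} and $q_{j-1}\asymp q_j$, this shows that for small $\eta$,
\begin{equation}\label{lower}
|x|q_j\ge|x|q_{j-1}\ge c_1\sqrt\eps,
\end{equation}
where $c_1>0$ does not depend on $\eta$.

\smallskip
{\em Step 3: return to the decaying potential.} Put
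$$
n_*=g^{-1/\alpha},\qquad\Lambda=\eta^2K\eps n_* .
$$
Then $\Lambda=o(n_*)$, and $n_*\ge c\,\eps^{-\kappa-2}$ because $\alpha\le1/p$.

Consider an occurrence of $w\in\{w_i,w_{i-1}\}$ inside $[n_*-\Lambda,n_*+\Lambda]$, and let $g'$ be the value of $n^{-\alpha}$ at its first site. Replacing $n^{-\alpha}$ by $g'$ changes each one-step matrix by $O(\eps L/n_*)$. All partial products are bounded by Lemma~\ref{lem-block}, so the transfer matrix changes by $O(\eps L^2/n_*)$. Next, $|g'-g|=O(\eps\Lambda/n_*)$. By Lemma~\ref{lem-drift} and Cauchy's estimate in the coupling,
$$
M_{g'}(w)-M_g(w)=O(\eps^{4\delta}\Lambda/n_*).
$$

An occurrence of $w_j$ or $w_{j-1}$ consists of $O(q_j/L)$ such pieces. The frozen products of consecutive pieces are bounded, as in Step 1. So its true transfer matrix differs from the frozen one by
$$
O\left(\frac{q_j}{L}\cdot\frac{\eps L^2+\eps^{4\delta}\Lambda}{n_*}\right)=O_\eta(\eps^{5/2-\kappa+4\delta})+O(\eta\sqrt\eps)=O(\eta\sqrt\eps).
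$$
Thus the true matrices also have the form $\pm(\Id+X)$, with $X$ as in \eqref{X2}.

\smallskip
{\em Step 4: invariant cones.} Represent real solutions by vectors $(y,\bar y)$, and write $y=e^{i\arg(x)/2}(\xi_1+i\xi_2)$. In the coordinates $(\xi_1,\xi_2)$, each of the true matrices is
$$
\pm\diag(1+r,1-r)+O(\eta\sqrt\eps),\qquad c_1\sqrt\eps\le r=o(1),
$$
by \eqref{lower}. Its determinant is one, so its inverse has the same form with $-r$ in place of $r$.

Fix $\eta$ small compared with $c_1$. Then each matrix preserves the cone $|\xi_1|\ge|\xi_2|$, and multiplies $|\xi_1|$ on it by at least $1+c_1\sqrt\eps/2$. The inverses do the same for the cone $|\xi_2|\ge|\xi_1|$ and the coordinate $\xi_2$.

The interval $[n_*-\Lambda,n_*+\Lambda]$ contains a concatenation of at least
$$
c\Lambda/q_j\asymp K^2n_*\eps^{p-1/2}
$$
words $w_j,w_{j-1}$. Let $n$ be a middle division point of this concatenation. At $n$ the solution lies in one of the two cones. It therefore grows, to the right or to the left, by a factor of at least $C^{-1}\exp(cK^2n_*\eps^p)$. Since $n_*\eps^p\asymp n^{1-p\alpha}$, the proof is complete.
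\end{proof}

Since $\beta$ has bounded type, \eqref{hit} can be satisfied for every small $t$, with a constant $K$. In the critical case we need unusually good approximations.

\begin{lemma}\label{lem-hit}
There is $c>0$ with the following property. For a.e.\ $k$, either sign of $d$, and all large integers $r$, condition \eqref{hit} holds for some $m$ and some $t\in[2^{-3r},2^{-r}]$, with $K=cr^{4/5}$.
\end{lemma}

\begin{proof}
Put $\omega=k/\pi\in\R/\Z$, $b=\lceil\log_2r\rceil$, and $h_l=2^{-r-lb}$ for $0\le l\le r/b$. For each dyadic arc $\Delta$ of length $h_l$, choose $m\le3C_\beta/h_l$ such that $m\beta$ lies in the middle third of $\Delta$.

The points $\omega$ with $\sgn(d)(m\beta-\omega)\in h_lr^{-4/5}[1,2]$ satisfy \eqref{hit}, with $t=\pi h_lr^{-4/5}$ and $K=r^{4/5}/(3\pi C_\beta)$. For large $r$ they form a subarc of $\Delta$. This subarc contains dyadic arcs of length $2^{-b}h_l\le h_l/r$ which fill a proportion at least $r^{-4/5}/2$ of $\Delta$.

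Conditioning successively on $l$, we see that the set of $\omega$ which fail at every $l$ has measure at most $(1-r^{-4/5}/2)^{\lfloor r/b\rfloor}$. This is summable in $r$, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Proof of Theorem~\ref{th-sturm}}
Part (i) is a special case of Theorem~\ref{th-ac}(i). Let $\alpha\le1/p$.

For $1\le n'<n''-1$, let $H^{n',n''}$ be the restriction of $H_\lambda$ to the sites strictly between $n'$ and $n''$. It does not depend on $\lambda$, and it has fewer than $n''$ eigenvalues. By the Borel--Cantelli lemma, for a.e.\ $E$,
\begin{equation}\label{nonres}
\|(H^{n',n''}-E)^{-1}\|\le C(E)\,(n'')^4\quad\mbox{for all }n',n''.
\end{equation}
Let $\mathcal E\subset(-2,2)$ be the set of energies at which \eqref{nonres} and the conclusions of Theorem~\ref{th-ac}(ii), Lemma~\ref{lem-drift} (for some $C_0$) and Lemma~\ref{lem-hit} all hold. It has full Lebesgue measure.

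Let $E\in\mathcal E$, and let $u$ be a real solution with $u_n=O(n)$. Suppose first that $\alpha<1/p$. We apply Proposition~\ref{prop-barrier} with a constant $K$ and two suitable values of $t$. For every large $n$ this gives sites $n',n''$ with
$$
n/C\le n'<n<n+1<n''\le Cn,\qquad U_{n'}+U_{n''}\le Cn\exp(-cn^{1-p\alpha}).
$$
If $\alpha=1/p$, we use Lemma~\ref{lem-hit} with two suitable values $r\asymp\log n$, and obtain sites with
$$
n^{1/C}\le n'<n<n+1<n''\le n^C,\qquad U_{n'}+U_{n''}\le Cn^C\exp\bigl(-c(\log n)^{8/5}\bigr).
$$
The restriction of $u$ to the sites between $n'$ and $n''$ satisfies
$$
(H^{n',n''}-E)u=-u_{n'}\delta_{n'+1}-u_{n''}\delta_{n''-1}.
$$
By \eqref{nonres}, $U_n\le C(n'')^4(U_{n'}+U_{n''})$. This proves the upper bounds in \eqref{dec1} and \eqref{dec2}, and in particular $u\in\ell^2$. If $u\ne0$, the lower bound in \eqref{dec1} follows from Theorem~\ref{th-ac}(ii), since $\|M_I^{-1}\|=\|M_I\|$.

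By (F2), $\nu_\lambda([-2,2]\setminus\mathcal E)=0$ for a.e.\ $\lambda$. For such $\lambda$, fact (F3) and the preceding paragraph show that $\nu_\lambda$-a.e.\ $E\in[-2,2]$ is an eigenvalue. The spectrum outside $[-2,2]$ is discrete, so $H_\lambda$ has pure point spectrum. Every eigenvalue is an atom of $\nu_\lambda$. Hence those in $(-2,2)$ belong to $\mathcal E$, and their eigenfunctions satisfy the stated bounds. Finally, by (F2), the absence of absolutely continuous spectrum for one $\lambda$ implies its absence for all $\lambda$. \qed

\section{Proof of other results}\label{sec-other}

\begin{proof}[Proof of Lemma~\ref{lem-rot}]
Put $\omega=k/\pi$. The function $h(x)e^{2\pi iy}$ on $[0,1]^2$ has bounded Hardy--Krause variation and integral zero. Apply the Koksma--Hlawka and Erd\H{o}s--Tur\'an--Koksma inequalities \cite[Chapter 2]{KN} to the points $(n\beta+\theta,n\omega)$, $n\in I$. They give
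$$
\Bigl|\sum_{n\in I}h(n\beta+\theta)e^{2ikn}\Bigr|\le C\sum_{0<\max(|m_1|,|m_2|)\le|I|}\frac1{\langle m\rangle\,\|m_1\beta+m_2\omega\|}.
$$
Here $\langle m\rangle=\max(1,|m_1|)\max(1,|m_2|)$, and $\|\cdot\|$ is the distance to $\Z$.

The terms with $m_2=0$ contribute $O(\log^2(2|I|))$, because $\beta$ has bounded type. For the other terms, fix $\delta>0$ and consider the series
$$
\sum_{m_2\ne0}\langle m\rangle^{-1-\delta}\|m_1\beta+m_2\omega\|^{-1}.
$$
If $(1+\delta)^{-1}<\gamma<1$, the sum of the $\gamma$-th powers of its terms is integrable in $\omega$. So the series converges for a.e.\ $\omega$, and these terms contribute $O(|I|^{2\delta})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-sub}]
We argue as in \cite[Lemma 6.2]{BS}. A subword of $x$ of length $l$ is a concatenation of words $\zeta^n(b)$ with $n\le\log l/\log\theta_1+O(1)$, and a bounded number of them is used for each $n$. The twisted sum over $\zeta^n(b)$ is $O(\|\mathcal M_n(k/\pi)\|)$. Hence $\chi(a)\le\chi_\zeta$, and Theorem~\ref{th-ac}(i) applies under (H1).

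For the Thue--Morse substitution put $\xi=e^{-2\pi i\omega}$. The entries of $\mathcal M_n(\omega)$ are
$$
\frac12\sum_{j<2^n}\xi^j\pm\frac12\prod_{j<n}(1-\xi^{2^j}).
$$
The sum is bounded for $\xi\ne1$. The product has modulus $e^{o(n)}$ for a.e.\ $\omega$, by the ergodic theorem for the doubling map, since $\log|1-\xi|$ has mean zero. So $\chi_\zeta=0$. If the values are $\pm1$, the terms of $a$ cancel in consecutive pairs. We can then choose $A$ so that $A_n^2$ equals $0$ and $1$ alternately, and (H2) holds.
\end{proof}

\end{document}
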